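\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dist}{\operatorname{dist}}

\newenvironment{entry}
{\begin{list}{}{\setlength{\labelwidth}{55pt}\setlength{\leftmargin}{62pt}%
\setlength{\itemsep}{.3pc}}}{\end{list}}

\begin{document}

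\title[Near-isometries that cannot be deformed to the identity]{Iterated ``belt trick'' and maps of arbitrarily small distortion that cannot be deformed to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard way to write a bi-Lipschitz homeomorphism of $\R^n$ as a product of maps of distortion at most $1+\e$ is to join it to the identity by a path that is continuous with respect to distortion, and to subdivide the path. For the logarithmic spiral this gives about $1/\e$ factors, which is the right order.

Does such a path always exist, at least if the map preserves orientation and is already very close to an isometry?

We show that for $n\ge4$ it does not. For every $\delta>0$ we construct a compactly supported, volume preserving $(1+\delta)$-bi-Lipschitz map, smooth off one point, that no such path joins to the identity. The map can nevertheless be factored for every $\e$, and we find the exact order of the number of factors: it is $\e^{-2}$. Every factorization passes through a map whose distortion is exponentially large in $1/\e$.

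The example is built from a periodic family of rotations coming from the ``belt trick''. We repeat it on many scales, and use a stretching argument in the spirit of D.~Burago and B.~Kleiner to make all partial products of a factorization affine along a family of parallel lines. The obstruction is then the degree of a map to the two-sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{entry}
\item[$z=(x,y)$] point of $\R^n=\R^k\times\R^3$, where $n\ge4$ and $k=n-3$;
\item[$e_1$] unit vector in the direction of the first coordinate $x_1$;
\item[$\bi,\bj$] quaternion units; $\R^3$ is the space of imaginary quaternions, and $\C=\R+\R\bi$;
\item[$B(z,r)$] closed Euclidean ball;
\item[$\omega$] area form of the unit sphere $S^2\subset\R^3$;
\item[$\dis g$] distortion of $g$, the least $L\ge1$ such that $L^{-1}|z-z'|\le|g(z)-g(z')|\le L|z-z'|$ for all $z,z'$;
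\item[$gh$] composition $g\circ h$;
\item[$Dg$] derivative of $g$; matrices carry the operator norm.
\end{entry}

Cubes are closed and have sides parallel to the axes. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ depending on $n$ alone. Any further dependence is shown by a subscript.

\section{Introduction}
\label{s:intro}

The subject of this paper is the decomposition of bi-Lipschitz maps into ``small'' ones. The classical \emph{factorization problem} asks whether a bi-Lipschitz homeomorphism $f$ of $\R^n$ can, for every $\e>0$, be written as
\begin{equation}
\label{e:fact}
f=h_mh_{m-1}\cdots h_1,\qquad \dis h_j\le1+\e,
\end{equation}
where the $h_j$ are homeomorphisms of $\R^n$; see \cite[p.~184]{AIM}, \cite[Conjecture 1.1]{FM} and \cite{DRS}. Two numbers measure the cost of doing so. We denote by $N(f,\e)$ the least possible $m$ in \eqref{e:fact}, and we put
\[
K(f,\e):=\inf\max_{j\le m}\dis(h_j\cdots h_1),
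\]
the infimum being over all factorizations \eqref{e:fact}. Distortion is submultiplicative, so
\begin{equation}
\label{e:K-N}
\log K(f,\e)\le\e N(f,\e).
\end{equation}

\subsection{Counting the factors}
On the line one factors an increasing map by taking roots of its derivative, and $N(f,\e)$ is about $\e^{-1}\log\dis f$. In the plane M.~Freedman and Z.-X.~He \cite{FH} found that the logarithmic spiral $(r,\theta)\mapsto(r,\theta+c\log r)$ needs many more factors than this formula suggests; for sharp counts see \cite{GM} and \cite{AIPS}. The excess lies in the dependence on $c$. For a fixed spiral, $N(f,\e)$ still has order $1/\e$ and $K(f,\e)$ stays bounded as $\e\to0$.

For general maps, G.~C.~David, M.~Romney and R.~Schul \cite{DRS} proved that a bi-Lipschitz embedding of a cube can be factored outside a set of small measure. In the quasiconformal category, maps without minimal factorizations were constructed by Z.~He and J.~Liu \cite{HL}, and maps of manifolds of dimension at least $5$ without small factorizations by B.~McMillan \cite{McMillan}.

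\subsection{Deformations instead of factorizations}
Call a family $(f_t)_{t\in[0,1]}$ of bi-Lipschitz homeomorphisms of $\R^n$ a \emph{bi-Lipschitz path} if it is continuous in the pseudometric
\[
d(f,g):=\log\dis(fg^{-1}).
\]
For instance, by Gronwall's inequality the flow of a time-dependent vector field with bounded symmetrized gradient is such a path. If a bi-Lipschitz path joins $\id$ to $f$, then fine subdivisions of $[0,1]$ give factorizations for every $\e$, and
\begin{equation}
\label{e:path}
\sup_{\e>0}K(f,\e)\le\max_t\dis f_t<\infty.
\end{equation}
The spiral lies on an obvious path. Paths are also the tool with which A.~Fletcher and V.~Markovic \cite{FM} factored $C^1$ diffeomorphisms of the sphere, and A.~Fletcher and V.~Vellis \cite{FV} factored certain multitwists.

This leads to the \emph{isotopy problem}: which maps can be joined to the identity by a bi-Lipschitz path? Is it enough that the map preserves orientation and can be factored for every $\e$?

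\subsubsection{Maps close to isometries}
The most favorable case should be that of a map whose distortion is already close to $1$. By F.~John's theorem \cite{John} such a map is close to an isometry on every ball. If $Df$ is uniformly close to the identity matrix, then $(1-t)\id+tf$ is a bi-Lipschitz path. In general the approximating isometry turns slowly from one scale to the next, as it does for the spiral, and one may expect that this turning can be undone gradually. We show that for $n\ge4$ this is false.

\subsection{Main results}

\begin{thm}
\label{t:main}
Let $n\ge4$ and $\delta>0$. There is a volume preserving homeomorphism $f$ of $\R^n$ with $\dis f\le1+\delta$, equal to the identity outside the unit ball and $C^\infty$ outside the origin, such that for all sufficiently small $\e>0$
\[
\frac1{200\,\e^2}\le N(f,\e)\le\frac{C}{\e^2},\qquad
\frac1{200\,\e}\le\log K(f,\e)\le\frac C\e,
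\]
where $C=C(n,\delta)$.
\end{thm}

In view of \eqref{e:path}, this answers the question above in the negative. The proof gives somewhat more.

\begin{cor}
\label{c:components}
The map $f$ of Theorem \ref{t:main} can be factored for every $\e>0$, but no bi-Lipschitz path joins it to the identity. For $n\ge4$ and every $\delta>0$, the compactly supported maps of distortion at most $1+\delta$ meet continuum many path components of the group of bi-Lipschitz homeomorphisms of $\R^n$.
\end{cor}

The obstruction is visible on smooth maps as well.

\begin{cor}
\label{c:smooth}
Let $n\ge4$, $\delta>0$ and $T<\infty$. There is a compactly supported $C^\infty$ diffeomorphism $F$ of $\R^n$, smoothly isotopic to the identity, such that $\dis F\le1+\delta$ and every bi-Lipschitz path from $\id$ to $F$ has $d$-length greater than $T$.
\end{cor}

\begin{rem*}
The factors and the paths in these statements are not required to be smooth, compactly supported or volume preserving. Since our map does factor, we do not decide the factorization problem itself. We also prove nothing for $n=2,3$: the argument needs a two-sphere linking a line.
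\end{rem*}

\subsection{Plan of the paper}
Section \ref{s:prelim} contains three elementary lemmas. In Section \ref{s:belt} we construct a periodic map of small distortion that fixes two parallel tubes. It comes from the ``belt trick'', that is, from the contractibility of the double turn in $SO(3)$. Topologically it is a relative of the barbell maps of R.~Budney and D.~Gabai \cite{BG}, obtained by spinning one arc around another, although we use none of their results. For this map we prove the lower bound under an extra hypothesis: that all partial products are affine along the lines in the two tubes.

In Section \ref{s:iter} we fill the tubes with small copies of the whole configuration and repeat. In Section \ref{s:lower} we show that for any factorization of the resulting map the extra hypothesis holds after a blow-up. The idea that a Lipschitz map cannot bend a family of parallel lines on too many scales is the one behind the examples of D.~Burago and B.~Kleiner \cite{BK} and of C.~McMullen \cite{McMullen}; we use it in a martingale form. The matching upper bound is proved in Section \ref{s:upper}. Two computations are postponed to the Appendix.

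\section{Preliminaries}
\label{s:prelim}

\subsection{Chains}
An \emph{$(\e,K)$-chain of length $m$} is a sequence $g_0=\id,g_1,\dots,g_m$ of homeomorphisms of $\R^n$ with
\[
\dis g_j\le K,\qquad \dis(g_jg_{j-1}^{-1})\le1+\e,\qquad j=1,\dots,m.
\]
Thus chains are the sequences of partial products of factorizations. Conjugation by a similarity takes $(\e,K)$-chains to $(\e,K)$-chains.

\subsection{Estimating distortion}
If $g$ is a diffeomorphism of $\R^n$, then by the mean value inequality for $g$ and $g^{-1}$
\begin{equation}
\label{e:inf}
\sup_z\dist\bigl(Dg(z),O(n)\bigr)\le\gamma\le\tfrac12\quad\Longrightarrow\quad\dis g\le1+2\gamma.
\end{equation}

\begin{lm}
\label{l:glue}
Let $Q_i$ be closed boxes with disjoint interiors, and let $g_i$ be homeomorphisms of $\R^n$ with $\dis g_i\le L$ and $g_i=\id$ outside the interior of $Q_i$. Then the map $g$ equal to $g_i$ on $Q_i$ and to $\id$ elsewhere is a homeomorphism with $\dis g\le L$.
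\end{lm}

\begin{proof}
Let $z,z'$ be interior points of two different boxes. Let $w$ be the point where the segment $[z,z']$ leaves the first box, and $w'$ the point where it enters the second. Then
\[
|g(z)-g(z')|\le L|z-w|+|w-w'|+L|w'-z'|\le L|z-z'|.
\]
The remaining positions of $z,z'$ are easier. The same applies to $g^{-1}$.
\end{proof}

We say that $g$ is obtained by \emph{gluing} the maps $g_i$.

\subsection{Slow rotation}
A map of small distortion needs many scales to turn. Estimates of this kind go back to F.~John \cite{John}. The version below is proved in Subsection \ref{s:app rot}.

\begin{lm}
\label{l:rot}
Let $\kappa:\R^n\to\R^n$ satisfy $\dis\kappa\le L\le2$ and $\kappa=\id$ on $B(w_0,\varrho)$. If $J$ is a positive integer and $|w-w_0|\le2^J\varrho$, then
\[
|\kappa(w)-w|\le11(L^J-1)|w-w_0|.
\]
\end{lm}

\subsection{Degree per period}
The homotopies we meet will not be periodic, but a Lipschitz bound is an adequate substitute.

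\begin{lm}
\label{l:stokes}
Let $I$ be a compact interval and let $U=U(u,s,\sigma)$ be a Lipschitz map from $[0,m]\times\R\times I$ to $S^2$. Suppose that $U=\bi$ when $u=0$ and when $\sigma\in\partial I$, and that $U_m:=U(m,\cdot,\cdot)$ has period $T$ in $s$. Then
\[
\int_{[0,T]\times I}U_m^*\omega=0.
\]
\end{lm}

\begin{proof}
Since $d\omega=0$, Stokes' theorem for Lipschitz maps shows that the integral of $U^*\omega$ over the boundary of $[0,m]\times[0,jT]\times I$ vanishes for every positive integer $j$. Three of the six faces contribute nothing. The faces $s=0$ and $s=jT$ contribute an amount bounded independently of $j$. The face $u=m$ contributes $\pm j$ times the integral in question. Let $j\to\infty$.
\end{proof}

\section{The ``belt trick'' example}
\label{s:belt}

\subsection{A square of rotations}
\label{s:square}

\begin{lm}
\label{l:belt}
There is a smooth map $A:\R\times[0,1]\to SO(3)$, of period $1$ in the first variable, such that
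\[
A(0,\lambda)=A(t,0)=I,\qquad A(t,1)\bi=\bi,
\]
and the pull-back of $\omega$ by $(t,\lambda)\mapsto A(t,\lambda)\bi$ has integral $\pm4\pi$ over $[0,1]^2$.
\end{lm}

An explicit formula is given in Subsection \ref{s:app belt}. The loop $A(\cdot,1)$ there is the double turn about $\bi$, and $A$ contracts it.

\subsection{A loop of diffeomorphisms of \texorpdfstring{$\R^3$}{R3}}
\label{s:loop}
Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[1,\infty)$ and $\theta'\le2$. Let $W\ge1$ be a large number, to be chosen in Subsection \ref{s:block}, and put
\[
r:=e^{-W}/8,\qquad R:=4e^W,\qquad\eta:=1/(WR).
\]
Define the profile
\[
\lambda(\rho):=
\begin{cases}
\theta\bigl((\rho-\log r)/W\bigr),&\rho\le0,\\
\theta\bigl((\log R-\rho)/W\bigr),&\rho\ge0.
\end{cases}
\]
It equals $1$ when $1/8\le e^\rho\le4$, it vanishes unless $r<e^\rho<R$, and $|\lambda'|\le2/W$.

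For $y\in\R^3$ let $p=p(y)$ be $\bi$ if $|y-\bi|<1/4$, and $0$ otherwise. Let $\rho=\rho(y):=\log|y-p|$. Set
\begin{equation}
\label{e:phi}
\phi_t(y):=p+A\bigl(t,\lambda(\rho)\bigr)(y-p).
\end{equation}
Since $A(t,1)$ fixes $\bi$, we have $\phi_t(y)=A(t,1)y$ on $B(0,4)$ outside the balls $B(0,1/8)$ and $B(\bi,1/8)$. In particular, $\phi_t(y)$ is smooth in $(t,y)$. The map $\phi_t$ preserves $p$ and $\rho$, and acts on their common level sets by rotations. So it is a volume preserving diffeomorphism. It is the identity on $B(0,r)$, on $B(\bi,r)$ and outside $B(0,R)$. Moreover $\phi_0=\id$, $\phi_{t+1}=\phi_t$, and, as $|y-p|\,|\nabla\rho|=1$,
\begin{equation}
\label{e:Dphi}
\dist\bigl(D\phi_t,SO(3)\bigr)\lesssim\sup|\lambda'|,\qquad|\partial_t\phi_t|\lesssim R.
\end{equation}

Our periodic model is
\[
\Phi_\infty(x,y):=\bigl(x,\phi_{\eta x_1}(y)\bigr).
\]

\subsection{``Straight'' chains}
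\label{s:straight}
Fix a power of two $r_0\le r/2$. Let $E\subset\R^3$ be the union of the two cubes of side $2r_0$ centered at $0$ and $\bi$. Every $\phi_t$ is the identity near $E$. Put
\[
\cE:=\R^k\times E,\qquad P:=\R^k\times\{0\}.
\]
We call a map $g$ \emph{straight} if there is $v\in\R^n$ such that
\[
g(z+se_1)=g(z)+sv\qquad\text{for all }z\in\cE,\ s\in\R.
\]
Both $\id$ and $\Phi_\infty$ are straight, with $v=e_1$.

\begin{prop}
\label{p:straight}
Let $0<\e\le1/3$. If there is an $(\e,K)$-chain of straight maps ending at $\Phi_\infty$, then
\begin{equation}
\label{e:lower}
\bigl\lceil\log_2(K^2/r_0)\bigr\rceil>\frac1{50\,\e}.
\end{equation}
\end{prop}

The rest of the section is the proof. Let $J$ be the left side of \eqref{e:lower}, and assume that $\e J\le1/50$. Let $g_0,\dots,g_m$ be the chain, let $v_0,\dots,v_m$ be the corresponding vectors, and let $h_j:=g_jg_{j-1}^{-1}$.

\subsubsection{Building a homotopy}
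Put
\[
\Gamma_j(s,z):=g_j(z+se_1)-sv_j.
\]
For each $s$ the map $\Gamma_j(s,\cdot)$ has distortion at most $K$ and agrees with $g_j$ on $\cE$. For $u\in[0,1]$, $s\in\R$, $\sigma\in I:=[r_0,1]$ and $z_\sigma:=(0,\sigma\bi)$ define
\[
H_j(u,s,\sigma):=g_{j-1}^{-1}\Bigl((1-u)\,\Gamma_{j-1}(s,z_\sigma)+u\,h_j^{-1}\bigl(\Gamma_j(s,z_\sigma)\bigr)\Bigr).
\]
Then $H_j(1,s,\sigma)=g_j^{-1}(\Gamma_j(s,z_\sigma))=H_{j+1}(0,s,\sigma)$. So the maps $H_1,\dots,H_m$ concatenate to a map $H$ on $[0,m]\times\R\times I$. Since $\Phi_\infty$ is the identity on $\{x=0\}$,
\begin{equation}
\label{e:ends}
H(0,s,\sigma)=z_\sigma,\qquad H(m,s,\sigma)=\bigl(0,\phi_{\eta s}(\sigma\bi)\bigr).
\end{equation}
If $\sigma\in\partial I$, then $z_\sigma\in\cE$, and therefore $H(u,s,\sigma)=z_\sigma$ for all $u,s$.

\subsubsection{Keeping away from the plane}
We claim that
\begin{equation}
\label{e:away}
\dist\bigl(H(u,s,\sigma),P\bigr)\ge r_0/(2K^2).
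\end{equation}
Fix $j,s,\sigma$ and consider the map
\[
\kappa(w):=h_j^{-1}\bigl(h_j(w+sv_{j-1})-sv_j\bigr).
\]
Its distortion is at most $(1+\e)^2\le2$. As $g_{j-1}$ and $g_j$ are straight, $\kappa$ fixes every point of $g_{j-1}(\cE)$. Also, for $w:=\Gamma_{j-1}(s,z_\sigma)$ we have $\kappa(w)=h_j^{-1}(\Gamma_j(s,z_\sigma))$.

Let $w_0$ be a point of $g_{j-1}(P)=\Gamma_{j-1}(s,P)$ nearest to $w$. Since $\dist(z_\sigma,P)=\sigma$,
\[
r_0/K\le|w-w_0|\le K\le2^Jr_0/K.
\]
The ball $B(w_0,r_0/K)$ lies in $g_{j-1}(\cE)$, so Lemma \ref{l:rot} gives
\[
|\kappa(w)-w|\le11\bigl(e^{2\e J}-1\bigr)|w-w_0|\le\tfrac12|w-w_0|.
\]
Hence the segment $[w,\kappa(w)]$ stays at distance at least $r_0/(2K)$ from $g_{j-1}(P)$. Applying $g_{j-1}^{-1}$ we get \eqref{e:away}.

The maps $\Gamma_j$ are Lipschitz, and we have just seen that $|\kappa(w)-w|\le K$. So $H$ is Lipschitz on its whole domain.

\subsubsection{Getting the contradiction}
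Let $U$ be the composition of $H$ with the map $(x,y)\mapsto y/|y|$. By \eqref{e:ends} and \eqref{e:away}, Lemma \ref{l:stokes} applies with $T=1/\eta$. So the pull-back of $\omega$ by
\begin{equation}
\label{e:gauss}
(t,\sigma)\mapsto\phi_t(\sigma\bi)/|\phi_t(\sigma\bi)|
\end{equation}
has integral $0$ over $[0,1]\times[r_0,1]$.

We now compute this integral directly. For $\sigma\le1/8$ the map \eqref{e:gauss} equals $A(t,\lambda(\log\sigma))\bi$, and $\lambda(\log\sigma)$ increases from $0$ to $1$. By Lemma \ref{l:belt} this part contributes $\pm4\pi$. For $\sigma\ge1/8$ the point $\phi_t(\sigma\bi)$ equals $\sigma\bi$ or lies in $B(\bi,1/8)$. So \eqref{e:gauss} maps $[0,1]\times[1/8,1]$ into an open hemisphere, on which $\omega$ is exact, and it is constant on the boundary of this rectangle. This part contributes $0$. The total is $\pm4\pi$, and Proposition \ref{p:straight} is proved.\qed

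\section{The iterated construction}
\label{s:iter}

\subsection{One block}
\label{s:block}
Let $\nu$ be a positive integer. Put
\[
M=M_\nu:=\nu^n,\qquad\ell:=e^MR,\qquad a:=\lceil M^2\ell\rceil,\qquad a':=a+a/M.
\]
The \emph{model cube} and its \emph{core} are
\[
Q_*:=[-a',a']^n,\qquad Z:=[-a,a]\times[-\nu,\nu]^{n-4}\times E.
\]
The core runs through almost the whole length of $Q_*$ in the direction $e_1$. The large empty margin around it will be used only in Section \ref{s:upper}.

Fix a smooth function $\Psi$ on $\R^k$, supported in $[-1/2,1/2]^k$ and equal to $x_1$ on $[-1/4,1/4]^k$. Define
\[
\psi(x):=\eta a\Psi(x/a),\qquad\Phi(x,y):=\bigl(x,\phi_{\psi(x)}(y)\bigr).
\]
Then $\Phi$ is a volume preserving diffeomorphism supported in the interior of $Q_*$. It is the identity near $Z$, and it agrees with $\Phi_\infty$ for $x\in[-a/4,a/4]^k$. Since $|\nabla\psi|\lesssim\eta$, it follows from \eqref{e:Dphi} that
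\begin{equation}
\label{e:DPhi}
\dist\bigl(D\Phi,O(n)\bigr)\lesssim1/W+\eta R=2/W.
\end{equation}
We choose $W=W(n,\delta)$ so that the left side is at most $\min(\delta,1)/2$. In particular, $W$, $R$, $r_0$ and $\eta$ do not depend on $\nu$.

\subsection{Generations}
\label{s:gen}
Tile $Z$ by cubes of side $2^{-\nu}r_0$, and call them the \emph{children} of $Q_*$. For any cube $Q$ let $S_Q$ be the map $z\mapsto cz+z_0$, $c>0$, that takes $Q_*$ onto $Q$. The children of $Q$ are the images under $S_Q$ of the children of $Q_*$. Starting with $Q_*$ as generation $0$, we obtain cubes of generations $0,1,\dots,M$.

If $g$ is a diffeomorphism supported in the interior of $Q_*$, we write $g^Q:=S_QgS_Q^{-1}$. We let $g^{(j)}$ be the map obtained by gluing the $g^Q$ over all cubes $Q$ of generation $j$. Set
\[
F_\nu:=\Phi^{(0)}\Phi^{(1)}\cdots\Phi^{(M-1)}.
\]
For a cube $Q$ of generation less than $M-1$ let $Q^\circ$ be the interior of $Q$ with its children removed. For generation $M-1$ let $Q^\circ$ be the interior of $Q$. These open sets are disjoint and their union is dense in $Q_*$. Since $\Phi$ fixes the core,
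\begin{equation}
\label{e:local}
F_\nu=\Phi^Q\ \text{ on }Q^\circ,\qquad F_\nu(Q^\circ)=Q^\circ.
\end{equation}
So $F_\nu$ is a volume preserving diffeomorphism, and $\dis F_\nu\le1+\delta$ by \eqref{e:inf} and the choice of $W$.

\subsection{Putting all \texorpdfstring{$\nu$}{the} pieces together}
\label{s:f}
Let $Q_\nu$ be the cube with center $2^{-\nu}e_1$ and diameter $2^{-\nu-2}$. These cubes are disjoint, lie in the unit ball and accumulate only at $0$. The map $f$ of Theorem \ref{t:main} is obtained by gluing the maps $F_\nu^{Q_\nu}$, $\nu=1,2,\dots$, each rescaled from its own model cube. It preserves volume and is smooth outside the origin. By Lemma \ref{l:glue}, $\dis f\le1+\delta$.

\section{The lower bound}
\label{s:lower}

\subsection{From arbitrary chains to ``straight'' ones}

\begin{prop}
\label{p:blowup}
Fix $\e$, $K$ and $m$. Suppose that for infinitely many $\nu$ there is an $(\e,K)$-chain of length $m$ whose last map agrees with $F_\nu$ on the model cube. Then there is an $(\e,K)$-chain of straight maps ending at $\Phi_\infty$.
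\end{prop}

Take a large such $\nu$, and let $g_0,\dots,g_m$ be the chain. The map
\[
G:=(g_0,\dots,g_m):\R^n\to\R^{n(m+1)}
\]
is Lipschitz with constant $L:=K\sqrt{m+1}$, which does not depend on $\nu$.

\subsubsection{Finding a good cube}
For a cube $Q$ let $z_Q^-$ and $z_Q^+$ be the centers of its two faces orthogonal to $e_1$, in the order of increasing $x_1$. Define the \emph{slope}
\[
V_Q:=\frac{G(z_Q^+)-G(z_Q^-)}{|z_Q^+-z_Q^-|},\qquad|V_Q|\le L.
\]
The children of $Q_*$ form rows parallel to $e_1$, all of the same length. The average of the slopes over a row telescopes to the difference quotient of $G$ between the two ends of the axis of that row. These ends are within $a/M+O(\nu)=O(a/M)$ of the points $z_{Q_*}^\pm$. By scaling, for every cube $Q$ the average of the slopes of its children is $V_Q+O(L/M)$.

Choose a cube of generation $M$ uniformly at random, and let $V_j$ be the slope of its ancestor of generation $j$. By the above, $\E\La V_j,V_{j+1}-V_j\Ra=O(L^2/M)$, so
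\[
\E|V_{j+1}-V_j|^2=\E|V_{j+1}|^2-\E|V_j|^2+O(L^2/M).
\]
The sum over $j<M$ is $O(L^2)$. Hence there is a cube $Q$ of generation less than $M$ such that the average of $|V_{Q'}-V_Q|^2$ over its children $Q'$ is $O(L^2/M)$.

Conjugate the chain by $S_Q$, keeping the notation. This turns $Q$ into $Q_*$ and does not change slopes. The new map $g_m$ agrees with $\Phi$ on $Q_*\setminus Z$ and maps each child onto itself, so
\begin{equation}
\label{e:close}
|g_m-\Phi|\lesssim2^{-\nu}\quad\text{on }Q_*.
\end{equation}
Put $V:=V_{Q_*}$, and let $\Theta$ be the function on $Z$ equal to $V_{Q'}-V$ on each child $Q'$. Then
\[
\int_Z|\Theta|^2\lesssim L^2a\nu^{n-4}/M=L^2a\nu^{-4}.
\]

\subsubsection{Finding a good window}
The interval $[-a/8,a/8]$ contains at least $a/(20\nu)$ disjoint intervals of length $2\nu$. So for one of them, say $[b-\nu,b+\nu]$,
\begin{equation}
\label{e:window}
\int_{Z\cap\{|x_1-b|\le\nu\}}|\Theta|^2\lesssim L^2\nu^{-3}.
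\end{equation}
Telescoping along a row once more, we get for $s>0$ and almost every $z\in Z$ with $z+se_1\in Z$
\begin{equation}
\label{e:row}
|G(z+se_1)-G(z)-sV|\le\int_0^s|\Theta(z+te_1)|\,dt+O(L2^{-\nu}).
\end{equation}

\subsubsection{Passing to the limit}
The maps
\[
g_j^\nu(z):=g_j(z+be_1)-g_j(be_1),\qquad j=0,\dots,m,
\]
form an $(\e,K)$-chain and fix the origin. Pass to a subsequence of $\nu$ along which they and their inverses converge locally uniformly, $V$ converges, and $\eta b$ converges modulo $1$ to some $t_0$. The limit maps again form an $(\e,K)$-chain.

The windows in \eqref{e:window}, shifted by $-be_1$, exhaust $\cE$. Integrating \eqref{e:row} over bounded sets and using \eqref{e:window}, we see that the limit maps satisfy the identity defining straightness for each $s>0$ and almost every $z\in\cE$. By continuity they are straight.

By \eqref{e:close} the last of them is $(x,y)\mapsto(x,\phi_{t_0+\eta x_1}(y))$. Conjugating the whole chain by a translation in $x_1$ turns this map into $\Phi_\infty$ and preserves straightness. Proposition \ref{p:blowup} is proved.\qed

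\subsection{The lower bounds in Theorem \ref{t:main}}
\label{s:lower main}
Let $\wt f$ be any map that agrees with $f$ on infinitely many of the cubes $Q_\nu$. An $(\e,K)$-chain ending at $\wt f$ gives, after rescaling these cubes, the chains required in Proposition \ref{p:blowup}. So if $\e\le1/3$, then \eqref{e:lower} holds, and hence
\[
\log K\ge\frac{\log2}{100\,\e}-\frac12\log\frac2{r_0}.
\]
As $\log2>1/2$, for all $\e<\e_0(n,\delta)$ we get
\begin{equation}
\label{e:K}
\log K(\wt f,\e)\ge\frac1{200\,\e}.
\end{equation}
By \eqref{e:K-N}, $N(\wt f,\e)\ge1/(200\,\e^2)$. In particular, both bounds hold for $\wt f=f$.

\section{The upper bound}
\label{s:upper}

Fix $\e\in(0,1)$. Pieces $F_\nu$ with few generations will be undone one generation at a time. For the other pieces we do what Proposition \ref{p:straight} shows to be necessary. We first spread each twist over about $1/\e$ scales, and then remove the twists of all generations with a single factor.

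\subsection{Undoing one generation}
\label{s:one gen}
For $u\in[0,1]$ define diffeomorphisms of $\R^3$ by
\begin{align*}
X_t^u(y)&:=A\bigl(t,u\lambda(\max(\log|y|,0))\bigr)y,\\
Y_t^u(y)&:=p+A(t,u)^{-1}A\bigl(t,u\lambda(\min(\rho,0))\bigr)(y-p).
\end{align*}
The second one is the identity outside $B(0,1/8)\cup B(\bi,1/8)$. The maps $\phi_t^u:=X_t^uY_t^u$ are smooth in all variables, periodic in $t$ and supported in $B(0,R)$. They satisfy $\phi_t^0=\phi_0^u=\id$ and $\phi_t^1=\phi_t$. So
\[
\Phi_u(x,y):=\bigl(x,\phi^u_{\psi(x)}(y)\bigr)
\]
is a smooth isotopy from $\id$ to $\Phi$, supported in the interior of $Q_*$.

By periodicity and the bound $|\nabla\psi|\lesssim1$, the matrices $(D\Phi_u)^{-1}$ and $\partial_uD\Phi_u$ are bounded by a constant depending only on $n$ and $\delta$. Subdividing $[0,1]$ and using \eqref{e:inf}, we write $\Phi$ as a product of $O_\delta(1/\e)$ maps of distortion at most $1+\e$, supported in $Q_*$. By Lemma \ref{l:glue}, the same number of factors suffices for any map glued from rescaled blocks $\Phi$ in cubes with disjoint interiors, whatever their parameters $\nu$.

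\subsection{Spreading the twists}
\label{s:spread}
Fix $\nu$, and put
\[
\mu(\rho):=
\begin{cases}
\lambda(\rho),&\rho\le0,\\
2-\lambda(\rho)-2\theta\bigl((\rho-\log R)/M\bigr),&\rho\ge0.
\end{cases}
\]
Then $0\le\mu\le2$ and $-4/M\le\mu'\le2$. We have $\mu=1$ when $1/8\le e^\rho\le4$, and $\mu=0$ unless $r<e^\rho<\ell$. Finally, $\mu'=|\lambda'|$ when $e^\rho\le R$.

For $0\le\tau\le M/8$ define
\[
b_\tau(y):=e^\tau p+e^{\tau\mu(\rho)}(y-p).
\]
On $B(0,4)$ outside the two balls of radius $1/8$ this is the dilation $y\mapsto e^\tau y$. In these two balls and outside $B(0,4)$ it is a radial map, up to translation, and it changes the logarithmic radius by
\[
\rho\mapsto\wt\rho:=\rho+\tau\mu(\rho),\qquad d\wt\rho/d\rho\ge1/2.
\]
So $b_\tau$ is a diffeomorphism supported in $B(0,\ell)$, and $b_0=\id$. On each of the two cubes of $E$ it is a translation.

Take a smooth function $\chi:\R^k\to[0,1]$ supported in $(-a',a')^k$, with $\chi=1$ on $[-a,a]^k$ and $|\nabla\chi|\lesssim M/a\le1/(M\ell)$. Set
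\[
\beta_\tau(x,y):=\bigl(x,b_{\tau\chi(x)}(y)\bigr).
\]
This diffeomorphism is supported in the interior of $Q_*$ and acts on each child as a translation.

\subsubsection{Controlling the speed}
We claim that for $|\tau'-\tau|\le1$
\begin{equation}
\label{e:speed}
\bigl\|D\beta_{\tau'}(D\beta_\tau)^{-1}-I\bigr\|\lesssim|\tau'-\tau|.
\end{equation}
Indeed, $Db_\tau=e^{\tau\mu}(I+\tau\mu'\Pi)$, where $\Pi$ is the orthogonal projection onto the direction of $y-p$. Since $1+\tau\mu'\ge1/2$, the matrix $\Delta:=Db_{\tau'\chi}(Db_{\tau\chi})^{-1}$ equals $I+O(|\tau'-\tau|)$.

Next, $|\partial_\tau b_\tau|+|\partial_\tau^2b_\tau|\lesssim\ell$. Therefore the block $C_\tau:=D_x[b_{\tau\chi(x)}(y)]$ satisfies
\[
\|C_\tau\|+\|\partial_\tau C_\tau\|\lesssim M\ell\,|\nabla\chi|\lesssim1.
\]
Now \eqref{e:speed} follows from the identity
\[
D\beta_{\tau'}(D\beta_\tau)^{-1}=\begin{pmatrix}I&0\\C_{\tau'}-\Delta C_\tau&\Delta\end{pmatrix}.
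\]

\subsubsection{The conjugated block}
Let $\tau\ge1$. Since $\phi_t$ preserves $p$ and $\rho$, the map $\wt\phi_t:=b_\tau\phi_tb_\tau^{-1}$ again has the form \eqref{e:phi}. Its centers are $e^\tau p$, and its profile $\wt\lambda$ is given by $\wt\lambda(\wt\rho)=\lambda(\rho)$. It is supported in $B(0,e^{2\tau}R)$, and
\[
|\wt\lambda'(\wt\rho)|=\frac{|\lambda'(\rho)|}{1+\tau|\lambda'(\rho)|}\le\frac1\tau.
\]
As $\chi=1$ on the support of $\psi$, the map $\wt\Phi:=\beta_\tau\Phi\beta_\tau^{-1}$ is $(x,y)\mapsto(x,\wt\phi_{\psi(x)}(y))$. Arguing as in \eqref{e:Dphi}, we find
\begin{equation}
\label{e:conj}
D\wt\Phi=\begin{pmatrix}I&0\\O(e^{2\tau})&\wt A+O(1/\tau)\end{pmatrix},\qquad\wt A\in SO(3).
\end{equation}

\subsubsection{Treating all generations at once}
Put
\[
\cB_\tau:=\beta_\tau^{(0)}\beta_\tau^{(1)}\cdots\beta_\tau^{(M-1)}.
\]
Let $Q$ be a cube of generation $j<M$. The factors of generations greater than $j$ fix $Q^\circ$ pointwise, and $\beta_\tau^Q$ maps $Q$ onto itself. Each of the remaining factors acts on the relevant cube of the next generation as a translation. So on $Q^\circ$ the map $\cB_\tau$ is $\beta_\tau^Q$ followed by a translation. In particular, nothing accumulates from one generation to the next.

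By continuity, \eqref{e:speed} holds everywhere with $\cB$ in place of $\beta$. Using also \eqref{e:local}, we see that the derivative of $\cB_\tau F_\nu\cB_\tau^{-1}$ has the form \eqref{e:conj} everywhere. The constants do not depend on $\nu$.

Finally, let $\Lambda_\tau(x,y):=(x,e^{-3\tau}y)$. Conjugation by $\Lambda_\tau$ multiplies the lower left block in \eqref{e:conj} by $e^{-3\tau}$ and leaves the diagonal blocks unchanged. By \eqref{e:inf} there is $C_0=C_0(n)\ge1$ such that
\begin{equation}
\label{e:one factor}
\dis\bigl(\Lambda_\tau\cB_\tau F_\nu\cB_\tau^{-1}\Lambda_\tau^{-1}\bigr)\le1+\e\qquad\text{if }\ \tau=C_0/\e\le M_\nu/8.
\end{equation}

\subsection{The upper bounds in Theorem \ref{t:main}}
Let $\tau:=C_0/\e$. Write $f=f'f''$, where $f'$ is glued from the pieces with $M_\nu<8\tau$ and $f''$ from the others.

Grouping the blocks of $f'$ by generation, we write $f'$ as a product of at most $8\tau$ maps of the kind treated in Subsection \ref{s:one gen}. So $N(f',\e)\lesssim_\delta\tau/\e$.

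For $0\le t\le\tau$ let $\cB''_t$ be glued from the rescaled maps $\cB_t$ in the cubes $Q_\nu$ with $M_\nu\ge8\tau$. By \eqref{e:one factor} and Lemma \ref{l:glue},
\[
f''=(\cB''_\tau)^{-1}\Lambda_\tau^{-1}\,h\,\Lambda_\tau\cB''_\tau,\qquad\dis h\le1+\e.
\]
By \eqref{e:speed}, \eqref{e:inf} and Lemma \ref{l:glue}, a subdivision of $[0,\tau]$ gives $N(\cB''_\tau,\e)\lesssim\tau/\e$. The same bound is clear for $\Lambda_\tau$, and it passes to inverses. Altogether
\[
N(f,\e)\lesssim_\delta\tau/\e\lesssim\e^{-2}.
\]
The upper bound for $K(f,\e)$ follows from \eqref{e:K-N}. Theorem \ref{t:main} is proved.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:components}]
The first assertion follows from Theorem \ref{t:main} and \eqref{e:path}. For a set $S$ of positive integers let $f_S$ be glued from the pieces with $\nu\in S$. Then $\dis f_S\le1+\delta$.

If $S\setminus S'$ is infinite, then $f_Sf_{S'}^{-1}$ agrees with $f$ on infinitely many cubes $Q_\nu$. By \eqref{e:K} and \eqref{e:path} it cannot be joined to $\id$. Since $d$ is invariant under right translations, $f_S$ cannot be joined to $f_{S'}$. It remains to take continuum many sets whose pairwise symmetric differences are infinite.
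\end{proof}

\begin{proof}[Proof of Corollary \ref{c:smooth}]
By Subsection \ref{s:one gen}, each $F_\nu$ is smoothly isotopic to the identity. Suppose that each of them is joined to $\id$ by a path of length at most $T$. Put $K:=e^T$, and choose $\e\le1/3$ so small that \eqref{e:lower} fails. Subdividing the paths gives, for all $\nu$, $(\e,K)$-chains of the same length $\lceil T/\log(1+\e)\rceil$ ending at $F_\nu$. This contradicts Propositions \ref{p:blowup} and \ref{p:straight}.
\end{proof}

\section{Appendix}

\subsection{How fast a near-isometry can turn}
\label{s:app rot}
Here we prove Lemma \ref{l:rot}. We may assume that $w_0=0$. For all $w,w'$
\[
\bigl||\kappa(w)-\kappa(w')|^2-|w-w'|^2\bigr|\le(L^2-1)|w-w'|^2.
\]
Let $|w|=2t$ and $|w'|=t$. Since $\kappa(0)=0$ and $L\le2$, polarization gives
\[
\bigl|\La\kappa(w),\kappa(w')\Ra-\La w,w'\Ra\bigr|\le\tfrac12(L^2-1)(4+1+9)t^2\le21(L-1)t^2.
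\]
Put $\gamma(t):=t^{-1}\max_{|z|=t}|\kappa(z)-z|$. Then
\begin{align*}
\La\kappa(w)-w,w'\Ra&=\La\kappa(w),w'-\kappa(w')\Ra+\La\kappa(w),\kappa(w')\Ra-\La w,w'\Ra\\
&\le2Lt^2\gamma(t)+21(L-1)t^2.
\end{align*}
Taking the supremum over $w'$ and $w$ we get $\gamma(2t)\le L\gamma(t)+11(L-1)$, that is,
\[
\gamma(2t)+11\le L\bigl(\gamma(t)+11\bigr).
\]
Since $\gamma(t)=0$ for $t\le\varrho$, it follows that $\gamma(t)\le11(L^J-1)$ for $t\le2^J\varrho$.\qed

\subsection{An explicit ``belt trick''}
\label{s:app belt}
Here we prove Lemma \ref{l:belt}. Put $\zeta:=e^{2\pi\bi t}$, $c:=\cos(\pi\lambda/2)$, $s:=\sin(\pi\lambda/2)$, and
\[
\xi_1:=c^2+s^2\zeta,\qquad\xi_2:=sc(1-\zeta),\qquad q:=\xi_1+\bj\xi_2.
\]
Then $|q|^2=c^4+s^4+2s^2c^2=1$, so $A(t,\lambda)y:=qy\bar q$ is a rotation of $\R^3$. We have $q=1$ if $t=0$ or $\lambda=0$, and $q=\zeta$ if $\lambda=1$. This gives the three identities of the lemma.

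The vector $q\bi\bar q$ depends only on $[\xi_1:\xi_2]\in\C P^1$, and the resulting map $\C P^1\to S^2$ is a diffeomorphism (the Hopf fibration). On the boundary of the square $[0,1]^2$ we have $\xi_2=0$. So the integral in the lemma is, up to sign, $4\pi$ times the degree of the map $(t,\lambda)\mapsto[\xi_1:\xi_2]$ on the square with its boundary collapsed.

The only preimage of $[0:1]$ is $t=\lambda=1/2$. At this point
\[
\xi_2=1,\qquad\partial_\lambda\xi_1=-\pi,\qquad\partial_t\xi_1=-\pi\bi.
\]
So the local coordinate $\xi_1/\xi_2$ has invertible differential there, and the degree is $\pm1$.\qed

\end{document}
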